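\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\def\H{\mathrm{H}}
\def\dep{\mathrm{dep}}
\def\rk{\mathrm{rk}\,}
\def\codim{\mathrm{codim}\,}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\fd{\mathfrak{d}}

\begin{document}

\title[Depth and the fundamental group of a proper rigid space]{Depths of local systems and generation, away from $p$, of the fundamental group of a proper rigid space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth proper rigid space over an algebraically closed field of residue characteristic $p$. The \'etale fundamental group of $X$ is expected to be finitely generated. We prove the prime-to-$p$ part of the cohomological estimate which this would imply: there is a constant $c$ with $\dim \H^1(X,M)\le c\cdot\rk M$ for every $\ell\neq p$ and every $\F_\ell$-local system $M$, however wildly ramified. We deduce that the maximal prosolvable quotient, and for $p=2$ the whole group, is generated by a pro-$p$ subgroup and finitely many elements. Finite generation itself remains open.
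\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value, with residue characteristic $p>0$. Let $X$ be a connected smooth proper rigid space over $C$, and let $\pi_1(X)$ be the profinite group which classifies its finite \'etale covers. We study the number of generators of $\pi_1(X)$.

If $X$ is algebraic, then $\pi_1(X)$ is finitely generated, by a reduction to projective curves \cite[X]{SGA1}. A general $X$ need not contain any projective curve.

The cohomology of each finite local system on $X$ is finite. This is due to Huber \cite{Hub1} for coefficients prime to $p$, and to Scholze \cite{Sch} for $p$-torsion coefficients in characteristic zero. These theorems give no control as the local system varies.

Achinger, H\"ubner, Lara and Stix \cite{AHLS} have shown that the \emph{tame} quotient of $\pi_1(X)$ is finitely generated. They record the expectation that, for $C=\C_p$, the full group is finitely generated, and perhaps finitely presented.

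If $\pi_1(X)$ has $c$ generators, then every finite-dimensional $\F_\ell$-representation $M$ satisfies
\begin{equation}\label{bound}
\dim \H^1(X,M)\le c\cdot \rk M .
\end{equation}
Conversely, by an argument of Gasch\"utz \cite{Gas}, the estimate (\ref{bound}) for all primes $\ell$ implies that the maximal prosolvable quotient is finitely generated. The theorem of \cite{AHLS} gives (\ref{bound}) for tame $M$. To our knowledge, no such estimate was known for wildly ramified $M$ on a general $X$.

The estimate fails on the closed unit disc. If $\ell\equiv1\bmod p$ and $p\nmid m$, a cover with reduction $y^p-y=x^m$ gives a local system of rank one whose $\H^1$ has dimension $m-1$. For varieties in characteristic $p$, the linear bounds of Hu and Teyssier \cite{HT} likewise assume that the ramification is bounded. We shall see that, on a proper rigid space, no such assumption is needed.

In section~\ref{sec:curve}, we attach a \emph{depth} to a local system at each point of type 2 of a curve. Its slopes compute Euler characteristics, as in the work of Huber \cite{Hub2} and Ramero \cite{Ram}. We deduce a Harnack inequality (Proposition~\ref{harnack}).

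In section~\ref{sec:space}, we compare the depths at finitely many points of $X$, by joining them with generic lines. We never bound the depth itself. We show that its \emph{variation} is at most a constant times the rank. This gives the main result.

\begin{thm}\label{main}
There is a constant $c=c(X)$ such that (\ref{bound}) holds for every prime $\ell\neq p$ and every local system $M$ of finite-dimensional $\F_\ell$-vector spaces on $X$.
\end{thm}

The consequences for $\pi_1(X)$ are as follows.

\begin{thm}\label{groups}
There is a constant $c'=c'(X)$ with these properties.
\begin{enumerate}
\item[{\rm(i)}] The maximal prosolvable quotient of $\pi_1(X)$ is generated by any Sylow pro-$p$ subgroup together with $c'$ elements. If $p=2$, the same holds for $\pi_1(X)$ itself.
\item[{\rm(ii)}] Let $\Pi$ be a quotient of $\pi_1(X)$, and $N$ a closed normal subgroup of $\Pi$ which is prosolvable of order prime to $p$. If $\Pi/N$ has $d$ generators, then $\Pi$ has $\max(d,c')$ generators.
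\item[{\rm(iii)}] If $Y\to X$ is a connected finite \'etale cover of degree $m$, the maximal prime-to-$p$ quotient of $\pi_1(Y)$ has at most $c'm$ generators.
\end{enumerate}
\end{thm}

In characteristic zero, all pro-$p$ quotients of $\pi_1(X)$ are finitely generated, by \cite{Sch}. So (ii) applies to every quotient which is an extension of a pro-$p$ group by a prosolvable group of order prime to $p$.

Theorem~\ref{groups} is proved in section~\ref{sec:App}, where we also bound all the Betti numbers of $M$ when $X$ is a surface.

These results fall short of the expectation in \cite{AHLS}. We do not prove (\ref{bound}) for $\ell=p$, and we do not prove that $\pi_1(X)$ is finitely generated.

Our depth is modelled on the sum of the logarithms of the radii of convergence of a differential module, see Kedlaya and Xiao \cite{KX}. Its use imitates the standard proof, by a chain of Harnack inequalities, of the compactness of normalized quasi-plurisubharmonic functions on a compact complex manifold.

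\medskip
\textbf{Notation and conventions.}

We work with Berkovich spaces and their \'etale cohomology \cite{Ber1}, \cite{Ber2}, and we put $n=\dim X\geq1$. Extension fields of $C$ are complete and algebraically closed, unless they are written $\cH(\cdot)$. Connected spaces over such fields are geometrically connected. Generation of a profinite group means topological generation.

A \emph{local system} is a locally constant sheaf of finite-dimensional $\F_\ell$-vector spaces, for some prime $\ell\neq p$. We identify it with the finite \'etale cover which represents it, and keep the same letter for its pull-backs. On a connected space $U$, we write
\[
\codim \H^0(U,M):=\rk M-\dim \H^0(U,M).
\]

We denote by $B(t)$ and $B[t]$ the open and closed polydiscs of dimension $n$ and radius $t$ about the origin. The closed polydisc with centre $a$ is $B[a;t]$. The open disc of radius $t$ is $D(t)$.

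For two real functions on a class of local systems, $a\lesssim b$ means that $a(M)\le b(M)+c\cdot\rk M$ for a constant $c$ independent of $\ell$ and $M$.

\section{Depth-comparison along a curve}\label{sec:curve}

In this section, $k$ is an extension of $C$ with $|k^\times|=\R_{>0}$, and $Z$ is a connected curve which is finite \'etale over the open unit disc over $k$. Intervals in $Z$ carry the usual metric, in which the length of the skeleton of an annulus is the logarithm of the ratio of its radii.

\smallskip
\textsc{The depth.} Let $z\in Z$ be of type 2, and let $k'$ be an extension of $\cH(z)$. The fibre of $Z_{k'}\to Z$ over $z$ consists of one point of type 2 and a disjoint union of open discs, see \cite[\S2]{PP}. Let $t$ be a function of absolute value $1$ at $z$ whose reduction is a separating element of the residue field. Then a translate of $t$ identifies each of these discs with $D(1)$.

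The tautological $k'$-point $\tilde z$ lies in one of them, the \emph{generic disc} $D_z$. We write $D_z(s)$ for the subdisc of radius $s\le1$ about $\tilde z$.

\begin{defn}
The depth at $z$ of a local system $M$ on $Z$ is
\[
\delta(z,M):=\int_0^1\codim \H^0(D_z(s),M)\,\frac{ds}{s}.
\]
\end{defn}

The integral is finite, because $M$ is trivial near $\tilde z$.

If $g\colon Z'\to Z$ is finite \'etale, then $g^{-1}(D_z)$ is a disjoint union of discs of the above kind, lying over the points $z'\in g^{-1}(z)$. An automorphism of an open disc of order prime to $p$ has a fixed point. Hence the monodromy group of any local system on $D_z$ is a $p$-group.

The different $\fd(z')$ of \cite{CTT} is $|dt/dt'|(z')$, where $t$ and $t'$ are chosen as above at $z$ and $z'$. The next lemma is the usual expression of the different through the Herbrand function; compare \cite{Tem}.

\begin{lem}\label{different}
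We have $\delta(z,g_*\F_\ell)=-\sum_{z'}[\cH(z'):\cH(z)]\log\fd(z')$.
\end{lem}

\begin{proof}
A component of $g^{-1}(D_z)$ over $z'$ gives a finite \'etale map $h\colon D(1)\to D(1)$, with $|h'|=\fd(z')$. Let $a_1,\dots,a_m$ be the zeros of $h$.

The component of $h^{-1}(D(s))$ through $a_j$ is a disc. Let $\rho_j(s)$ be its radius and $m_j(s)$ its degree over $D(s)$. Then $d\log\rho_j/d\log s=1/m_j(s)$ and $\rho_j(1)=1$, while $\rho_j(s)=s/|h'|$ for small $s$. Therefore
\[
-\log|h'|=\int_0^1\Big(1-\frac1{m_j(s)}\Big)\frac{ds}{s}.
\]
Now $\sum_j1/m_j(s)$ is the number of components of $h^{-1}(D(s))$. Sum over $j$, and then over the components of $g^{-1}(D_z)$.
\end{proof}

\textsc{Euler characteristics.} A \emph{wide open} $\Omega\subset Z$ is a relatively compact connected component of the complement of a finite set of points of type 2. It has finitely many ends, and
\[
\chi(\Omega):=\chi(\Omega,\F_\ell)=2-2\,\mathrm{genus}(\Omega)-\#\{\text{ends}\}.
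\]
The groups $\H^i(\Omega,M)$ are finite. They vanish for $i\ge2$, by Poincar\'e duality.

The following is a form of Huber's Grothendieck--Ogg--Shafarevich formula \cite{Hub2}, see also \cite{Ram}. We include a proof adapted to our definition.

\begin{prop}\label{GOS}
The function $\delta(\cdot,M)$ is continuous and piecewise linear on each interval with end points of type 2. For a wide open $\Omega$ we have
\begin{equation}\label{euler}
\chi(\Omega,M)=\rk M\cdot\chi(\Omega)-\sum_e\partial_e\delta(\cdot,M),
\end{equation}
where $e$ runs over the ends of $\Omega$ and $\partial_e$ is the slope along $e$, directed outwards.
\end{prop}

\begin{proof}
Suppose first that $M=g_*\F_\ell$. By Lemma~\ref{different}, the assertions are then the piecewise monomiality of the different and the Riemann--Hurwitz formula for wide open domains \cite[\S4]{CTT}.

In general, choose a Galois cover $W\to Z$, with group $G$, which trivializes $M$. Let $\beta$ be the Brauer character of $M$. We claim that each of $\rk M$, $\delta(z,M)$ and $\chi(\Omega,M)$ has the form
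\begin{equation}\label{pairing}
\sum_{\sigma\ \ell\text{-regular}}\tau(\sigma)\beta(\sigma),
\end{equation}
where $\tau$ does not depend on the $G$-module $M$, and $\tau(\sigma^a)=\tau(\sigma)$ for all $a$ prime to $|G|$.

This is clear for the rank. It holds for $\delta(z,M)$, which is a linear combination of dimensions of invariants under $p$-subgroups of $G$.

For the Euler characteristic, let $W_\Omega$ be the preimage of $\Omega$. As $G$ acts freely, $\mathrm{R}\Gamma(W_\Omega,\Z_\ell)$ is a perfect complex of $\Z_\ell[G]$-modules. So we may take for $|G|\tau$ the character of $G$ on $\sum(-1)^i\H^i(W_\Omega,\Q_\ell)$. By semistable reduction, this virtual representation is built from the combinatorics of a skeleton and from the cohomology of projective curves over the residue field. Its character therefore has integer values, which proves the claim.

The sum (\ref{pairing}) does not change if $\beta$ is replaced by the average of the functions $\sigma\mapsto\beta(\sigma^a)$. By Artin's induction theorem \cite[\S13.1]{Ser}, this average is a $\Q$-linear combination of permutation characters. The coefficients do not depend on $z$ or $\Omega$. We are thus reduced to the first case.
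\end{proof}

\begin{cor}\label{disc}
Let $D(s_0)\subset Z$ be a relatively compact open disc with boundary point $z$. Then
\[
\delta(z,M)\ \ge\ \int_0^{s_0}\codim \H^0(D(s),M)\,\frac{ds}{s}.
\]
\end{cor}

\begin{proof}
The depth at the boundary point of $D(s)$ is zero for small $s$. By (\ref{euler}), its derivative with respect to $\log s$ is $\rk M-\chi(D(s),M)$. This is at least $\codim \H^0(D(s),M)$.
\end{proof}

\textsc{The Harnack inequality.}

\begin{prop}\label{harnack}
Let $\Omega'$ and $\Omega$ be wide opens, with $\Omega'$ relatively compact in $\Omega$. Let $S\subset\Omega$ be a finite set of points of type 2. There is a constant $c$, depending only on $\Omega$, $\Omega'$ and $S$, with the following property.

Let $M$ be a local system of rank $r$ on $Z$, and let $\Phi\in\R$ and $a\ge0$. Suppose that
\[
\delta(z,M)\le\Phi+ar\ \text{ for all } z\in\partial\Omega,\qquad \delta(z_0,M)\ge\Phi-ar\ \text{ for some } z_0\in S .
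\]
Then
\[
\delta(z,M)\ge\Phi-c(a+1)r\ \text{ for all } z\in S,\qquad \dim\H^1(\Omega',M)\le c(a+1)r .
\]
\end{prop}

\begin{proof}
Choose a skeleton of $\Omega$, and let $\Gamma$ be its closure in $Z$, a finite metric graph. We arrange that its vertices include $S$, $\partial\Omega'$ and $\partial\Omega$, and that it contains the ends of $\Omega'$. We also arrange that every edge has an \emph{interior} vertex, meaning one which lies in $\Omega$. The interior vertices then span a connected subgraph. Write $\delta=\delta(\cdot,M)$.

If $A\subset\Omega$ is an open annulus, then $\chi(A,M)\le0$. By additivity we may check this when $M|_A$ is irreducible, and then either $\H^0(A,M)=0$ or $M|_A$ is trivial. So (\ref{euler}) shows that $\delta$ is convex on each edge.

Now apply (\ref{euler}) to the preimage, under the retraction to $\Gamma$, of a small open star about an interior vertex $v$. The Euler characteristic of $M$ on it is at most $r$. Hence
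\begin{equation}\label{vertex}
\text{the sum of the outgoing slopes of $\delta$ along $\Gamma$ at $v$ is at least } -c_0r,
\end{equation}
where $c_0\geq0$ is independent of $M$.

For a function $\phi$ on the vertices, put
\[
\Delta\phi(v)=\sum_e\frac{\phi(v_e)-\phi(v)}{L_e}.
\]
Here $e$ runs over the edges leaving $v$, with length $L_e$ and other end $v_e$. By convexity, the outgoing slope of $\delta$ along $e$ is at most $(\delta(v_e)-\delta(v))/L_e$. Thus $\Delta\delta\ge-c_0r$ at the interior vertices.

Let $\gamma$ vanish on $\partial\Omega$ and satisfy $\Delta\gamma=-c_0$ at the interior vertices. The function
\[
w=\Phi+ar-\delta+r\gamma
\]
has $\Delta w\le0$ at the interior vertices, and $w\ge0$ on $\partial\Omega$. So $w\ge0$ at all vertices. It follows that, for an interior vertex $v$ and an edge $e$ leaving it,
\[
w(v_e)\le L_e\Big(\sum_{e'}L_{e'}^{-1}\Big)w(v).
\]
We start from $w(z_0)\le 2ar+r\gamma(z_0)$ and move through the graph. We obtain $|\delta-\Phi|\le c_1(a+1)r$ at every vertex, with $c_1$ independent of $M$. This proves the first assertion.

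An end of $\Omega'$ arrives at an interior vertex $v$ along an edge $e$. By (\ref{vertex}) and convexity, the outward slope along this end is at most
\[
c_0r+\sum_{e'\neq e}\frac{\delta(v_{e'})-\delta(v)}{L_{e'}}\le c_2(a+1)r .
\]
Since $\dim\H^1(\Omega',M)\le r-\chi(\Omega',M)$, the second assertion follows from (\ref{euler}).
\end{proof}

\section{Depth-comparison on a proper space}\label{sec:space}

From now on, $M$ varies over the local systems on $X$. All points, curves and extension fields are chosen independently of $M$.

\smallskip
\textsc{The depth.} Let $y\in X$. Choose an extension $k$ of $C$ and a point $x\in X(k)$ above $y$. Identify an open neighbourhood of $x$ in $X_k$ with $B(1)$, so that $x$ is the origin.

\begin{defn}
The depth of $M$ at $y$ is
\[
\dep(y,M):=\int_0^1\codim \H^0(B(s),M)\,\frac{ds}{s}.
\]
\end{defn}

Enlarging $k$ does not change this number, and any two geometric points above $y$ agree over a common extension. A morphism of polydiscs which preserves the origin maps the polydisc of radius $s$ into that of radius $\lambda s$, for some fixed $\lambda$ and all small $s$. Hence a different choice of $x$ and of coordinates changes $\dep(y,M)$ by at most a constant times $\rk M$. We fix one choice for each $y$.

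For the same reason, if $Z\to X_k$ is a morphism from a curve as in section~\ref{sec:curve}, and if a point $z\in Z$ of type 2 has image $y\in X$, then
\begin{equation}\label{restrict}
\delta(z,M)\lesssim\dep(y,M).
\end{equation}
The next lemma will give the opposite inequality when the direction of $Z$ is sufficiently generic.

\begin{lem}\label{line}
Let $T\to B(t)$ be a finite \'etale cover over $k_0$. Let $v_0\in k_0^n$ with $|v_0|\le1$, and let $0<\kappa\le1$. Let $v$ be a point, over an extension of $k_0$, which lies above the Gauss point of $B[v_0;\kappa]$.

If a point of $T$ above the origin extends to a section over the disc $\{\tau v:|\tau|<s\}$, where $s\le t$, then it extends to a section over $B(\kappa s)$.
\end{lem}

\begin{proof}
The given point extends uniquely to a formal section. Let $s'<s$, and let $h$ be a function on the affinoid space $T|_{B[s']}$. Its expansion along the formal section is $\sum_jh_j$, where $h_j$ is a homogeneous polynomial of degree $j$ over $k_0$. By hypothesis, $\sum_jh_j(v)\tau^j$ converges for $|\tau|<s'$.

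The part of top degree of $u\mapsto h_j(v_0+u)$ is $h_j(u)$. So $|h_j(v)|\ge\kappa^j\|h_j\|$, where $\|\cdot\|$ is the Gauss norm. Therefore $\sum_jh_j$ converges on $B(\kappa s')$. This holds for all $h$, so the formal section converges on $B(\kappa s')$. Let $s'$ tend to $s$.
\end{proof}

\textsc{Charts.} The use of $p$-th powers in the next proof follows Kedlaya \cite{Ked} and Achinger \cite{Ach}.

\begin{lem}\label{charts}
There are finitely many connected open subsets $V_i\subset X$, finite \'etale maps $f_i\colon V_i\to B(1)$, and a number $t_0<1$ in $|C^\times|$, such that the sets
\[
V_i(t):=f_i^{-1}(B(t))
\]
are connected and cover $X$ whenever $t_0\le t\le1$.
\end{lem}

\begin{proof}
Each $y\in X$ has a connected strictly affinoid neighbourhood $V$ on which $\Omega^1$ has a basis $dx_1,\dots,dx_n$. We scale the $x_j$ to have spectral norm less than $1$. Let $(u_1,\dots,u_n)\colon V\to B[1]$ be a Noether normalization, and put
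\[
f=(u_1^{p^N}+x_1,\ \dots,\ u_n^{p^N}+x_n).
\]
This map has the same reduction as the finite map $(u_j^{p^N})_j$, so it is finite \cite[6.3.5]{BGR}. For large $N$, its Jacobian matrix in the basis $dx_j$ differs from the identity by a matrix of norm less than $1$. Then $f$ is \'etale.

As $X$ has no boundary, $y$ is an interior point of $V$. As $f$ is finite, the interior of $V$ is the preimage of the interior of $B[1]$, see \cite[\S2.5]{Ber1}. The interior of $B[1]$ is the union of its open residue polydiscs. After a translation, we may thus assume that $f(y)\in B(1)$. The component of $f^{-1}(B(1))$ through $y$ is then open in $X$, and finite \'etale over $B(1)$.

Finitely many such sets $V_i$ cover the compact space $X$, and so do the $V_i(t)$ for $t$ close to $1$. The number of components of $V_i(t)$ is a non-increasing function of $t$. It is eventually $1$, since $V_i$ is connected.
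\end{proof}

We fix $t_0<t_1<t_2<1$. Let $\Sigma_i(t)\subset V_i$ be the fibre of $f_i$ above the Gauss point of $B[t]$. It is a finite set.

\smallskip
\textsc{Test curves.} Let $y\in V_i(t_0)$. Choose $x\in V_i(k_0)$ above $y$, and put $b=f_i(x)$. Choose an extension $k$ of $k_0$ with $|k^\times|=\R_{>0}$, and a point $v\in k^n$ above the Gauss point of $B[1]$ over $k_0$. The \emph{test curve} through $y$ in the chart $V_i$ is the fibre product
\[
Z=Z_{i,y}:=(V_i)_k\times_{B(1)}D(1),\qquad\text{where } D(1)\to B(1),\quad \tau\mapsto b+\tau v .
\]
Let $Z(t)$ be the part of $Z$ where $|\tau|<t$. Let $z_y\in Z(t_0)$ be the boundary point of a small open disc about $x$ in $Z$. We may take this disc as small as we please.

\begin{lem}\label{test} The test curve has the following properties.
\begin{enumerate}
\item[{\rm(a)}] For $t\ge t_0$, a connected finite \'etale cover of $V_i(t)$ stays connected over $Z(t)$. In particular $Z(t)$ is connected, and $\H^1(V_i(t),M)\to\H^1(Z(t),M)$ is injective.
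\item[{\rm(b)}] For $t_0<t<1$, the set $Z(t)$ is a wide open, and $\partial Z(t)$ maps onto $\Sigma_i(t)$.
\item[{\rm(c)}] We have $\dep(y,M)\lesssim\delta(z_y,M)$.
\item[{\rm(d)}] Suppose that $f_i(y)$ is the Gauss point of a polydisc $B[a;s]\subset B(t_0)$, with $a\in C^n$ and $s>0$. If $z\in\partial Z(t_1)$ has image $y'\in\Sigma_i(t_1)$, then $\dep(y',M)\lesssim\delta(z,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $|b|<t_0$, the point $b$ is a centre of $B(t)$. Let $T$ be a connected Galois cover of $B(t)_{k_0}$ with group $G$, and let $H\subset G$ be its monodromy group along the line. Then $T/H$ has a section over the line. By Lemma~\ref{line} with $\kappa=1$, it has a section over $B(t)$, so $H=G$. Thus all connected covers of $B(t)$ stay connected over the line. Covers of $V_i(t)$ are among them.

(b) The boundary of $Z(t)$ is the fibre above the Gauss point of the disc $|\tau|\le t$. As $v$ is generic, this Gauss point maps to the Gauss point of $B[t]$.

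(c) Near $x$, use $f_i-b$ as coordinates on $X_{k_0}$. Apply Lemma~\ref{line} with $\kappa=1$ to the cover $M$. It shows that, for small $s$, the sheaf $M$ has the same sections on the polydisc of radius $s$ about $x$ as on the disc of radius $s$ about $x$ in $Z$. Now apply Corollary~\ref{disc}.

(d) Let $\tau$ be the coordinate of the tautological point $\tilde z$, and put $b'=b+\tau v$. The triple $(b,v,\tau)$ lies above the Gauss point of $B[a;s]\times B[1]\times\{|\tau|\le t_1\}$ over $C$.

We have $|\tau|=t_1>s$. So, over $\cH(\tau)$, the map $(b,v)\mapsto(b',b)$ is an isomorphism
\[
B[a;s]\times B[1]\ \xrightarrow{\ \sim\ }\ B[a;t_1]\times B[a;s].
\]
Let $k_1$ be the completed algebraic closure of $\cH(\tau,b')$. Over $k_1$, the point $b$ therefore still lies above the Gauss point of $B[a;s]$. Hence $v=(b'-b)/\tau$ lies above the Gauss point of
\[
B[(b'-a)/\tau;\ \kappa],\qquad \kappa=s/t_1 .
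\]

The image of $\tilde z$ in $V_i$ lies over $b'$, so it is a $k_1$-point $x'$ above $y'$. In the coordinates $f_i-b'$ at $x'$, the small discs about $\tilde z$ in $Z$ are the sets $\{\sigma v:|\sigma|<\rho\}$. By Lemma~\ref{line}, each section of $M$ on such a disc extends to the polydisc of radius $\kappa\rho$ about $x'$. Integration over small $\rho$ gives (d).
\end{proof}

We come to the step which uses properness. The points of $\Sigma_i(t_2)$ lie far out in their own chart, but each of them lies well inside some other chart.

\begin{thm}\label{curves}
There is a constant $c$ such that, for every $M$ and every $i$, some test curve $Z$ in the chart $V_i$ satisfies
\[
\dim\H^1(Z(t_1),M)\le c\cdot\rk M .
\]
\end{thm}

\begin{proof}
Put
\[
\Phi(M):=\max\Big\{\dep(y,M):y\in\bigcup_i\Sigma_i(t_2)\Big\}.
\]
We divide the local systems into finitely many classes, according to a point $y_0$ at which the maximum is attained. It suffices to treat one class, and the symbol $\lesssim$ now refers to it.

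Call a point $y\in X$ \emph{deep} if $\Phi(M)\lesssim\dep(y,M)$. Call a point $z$ of type 2 on a test curve \emph{deep} if $\Phi(M)\lesssim\delta(z,M)$. By (\ref{restrict}), the image in $X$ of a deep point of a test curve is deep.

On any test curve $Z$, Lemma~\ref{test}(b) and (\ref{restrict}) give $\delta(z,M)\lesssim\Phi(M)$ for all $z\in\partial Z(t_2)$. We apply Proposition~\ref{harnack} with $\Omega=Z(t_2)$ and $\Omega'=Z(t_1)$, and obtain:
\begin{itemize}
\item[$(*)$] if $Z(t_2)$ has one deep point, then each of its points of type 2 is deep, and $\dim\H^1(Z(t_1),M)\lesssim0$.
\end{itemize}

Suppose that $V_i(t_0)$ contains a deep point $y$. By Lemma~\ref{test}(c), the point $z_y$ of $Z_{i,y}$ is deep. So $(*)$ proves the theorem for the index $i$. It also shows that the points of $\partial Z_{i,y}(t_1)$ are deep. By Lemma~\ref{test}(b), all points of $\Sigma_i(t_1)$ are then deep.

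Next, let $V_j(t_0)$ meet $V_i(t_0)$. The intersection is open, so it contains a $C$-point, and a small closed polydisc about this point in the coordinates $f_i$. Let $y_1$ be the Gauss point of this polydisc. Put $Z=Z_{i,y_1}$, and take $z_{y_1}$ so that it maps into $V_j(t_0)$.

The points of $\Sigma_i(t_1)$ are deep, so those of $\partial Z(t_1)$ are deep by Lemma~\ref{test}(d). By $(*)$, the point $z_{y_1}$ is deep. Its image is a deep point of $V_j(t_0)$.

The point $y_0$ is deep, and it lies in some $V_i(t_0)$ by Lemma~\ref{charts}. Since $X$ is connected, we reach every chart in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{curves} and Lemma~\ref{test}(a), we have $\dim\H^1(V_i(t_1),M)\lesssim0$ for each $i$.

Let $U_i=f_i^{-1}(B[t_0])$. These are affinoid domains, contained in the $V_i(t_1)$, whose interiors cover $X$. Since $X$ is separated, each $U_i\cap U_j$ is affinoid, and so has finitely many components.

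A torsor under $M$ which is trivial on every $V_i(t_1)$ is determined by transition sections in $\bigoplus_{i,j}\H^0(U_i\cap U_j,M)$. Hence the kernel of
\[
\H^1(X,M)\longrightarrow\bigoplus_i\H^1(V_i(t_1),M)
\]
has dimension at most a constant times $\rk M$.
\end{proof}

\section{Applications}\label{sec:App}

\subsection{Generators modulo a Sylow subgroup}

Let $c\ge1$ be an integer for which Theorem~\ref{main} holds. The first lemma is Gasch\"utz's counting argument \cite{Gas}.

\begin{lem}\label{lift}
Let $G$ be a finite quotient of $\pi_1(X)$, and let $N$ be an abelian minimal normal subgroup of order prime to $p$. Let $P$ be a subgroup of $G$. If
\[
G=\langle P,x_1,\dots,x_d\rangle N\quad\text{with } d\ge c+2,
\]
then $G=\langle P,x_1n_1,\dots,x_dn_d\rangle$ for some $n_1,\dots,n_d\in N$.
\end{lem}

\begin{proof}
Each of the subgroups $\langle P,x_1n_1,\dots,x_dn_d\rangle$ meets $N$ in a normal subgroup of $G$. So it is either $G$ or a complement to $N$. Distinct tuples $(n_j)$ cannot give the same complement.

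The number of complements is at most $|N|\cdot|\H^1(G/N,N)|$. Inflation embeds $\H^1(G/N,N)$ in $\H^1(X,N)$, so this number is at most $|N|^{c+1}$. There are $|N|^d>|N|^{c+1}$ tuples.
\end{proof}

For groups which are not solvable, we use a theorem of Lucchini and Menegazzo \cite{LM}, in the form found in \cite{LT}. It depends on the classification of finite simple groups. Let $L$ be a finite group whose unique minimal normal subgroup $N$ is non-abelian, and suppose that $L=\langle g_1,\dots,g_k\rangle N$ with $k\ge2$. The theorem states that
\[
L=\langle g_1n_1,g_2n_2,g_3,\dots,g_k\rangle\quad\text{for some } n_1,n_2\in N .
\]

\begin{thm}\label{sylow}
Let $G$ be a finite quotient of $\pi_1(X)$ whose non-abelian composition factors all have order divisible by $p$. Then $G$ is generated by any Sylow $p$-subgroup $P$ together with $c+2$ elements.
\end{thm}

\begin{proof}
Let $N$ be a minimal normal subgroup. By induction on $|G|$, we have $G=\langle P,x_1,\dots,x_{c+2}\rangle N$. If $N$ is a $p$-group, then $N\subset P$. If $N$ is abelian of order prime to $p$, we apply Lemma~\ref{lift}.

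Let $N$ be non-abelian, with centralizer $K$ in $G$. The image of $N$ is the unique minimal normal subgroup of $G/K$. So there are $n_1,n_2\in N$ such that
\[
H=\langle P,x_1n_1,x_2n_2,x_3,\dots,x_{c+2}\rangle
\]
satisfies $HK=G$. Then $H\cap N$ is normal in $G$. It contains $P\cap N$, which is nontrivial because $p$ divides $|N|$. Hence $N\subset H$, and $H=G$.
\end{proof}

The hypothesis holds for solvable $G$. When $p=2$ it holds for all $G$, by the Feit--Thompson theorem. Passing to the inverse limit, we obtain Theorem~\ref{groups}(i).

For Theorem~\ref{groups}(ii), take a finite quotient of $\Pi$. Apply Lemma~\ref{lift}, with $P=1$, to each step of a chief series through the image of $N$.

\begin{rem}{\rm
The same argument shows that the maximal prosolvable quotient of $\pi_1(X)$ is finitely generated if and only if (\ref{bound}) holds for the $\F_p$-local systems with solvable monodromy. Our method does not reach these, because Proposition~\ref{GOS} requires $\ell\neq p$.}
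\end{rem}

\subsection{Covers of large degree}

We prove Theorem~\ref{groups}(iii). Let $g\colon Y\to X$ have degree $m$, and apply Theorem~\ref{curves} to $M=g_*\F_\ell$ for one prime $\ell\ne p$. For each $i$ we obtain a test curve $Z$ with
\[
\dim\H^1(Y\times_XZ(t_1),\F_\ell)\le cm .
\]

Each component $\Omega$ of $Y\times_XZ(t_1)$ is the complement of finitely many disjoint closed discs in a smooth projective curve. A Galois cover of $\Omega$ of degree prime to $p$ is of Kummer type on each end, so it extends to a cover of the projective curve branched only at the centres of the discs; see \cite[\S6.3]{Ber2} and \cite{Lut}. By \cite[XIII]{SGA1}, the prime-to-$p$ fundamental group of $\Omega$ is therefore generated by $\dim\H^1(\Omega,\F_\ell)$ elements.

By Lemma~\ref{test}(a), the prime-to-$p$ fundamental groups of the components of $g^{-1}(V_i(t_1))$ need at most $cm$ generators in all. By van Kampen's theorem, $\pi_1(Y)$ is generated by the images of the fundamental groups of these components, together with one element for each component of each $g^{-1}(U_i\cap U_j)$. The number of such elements is at most a constant times $m$. This completes the proof of Theorem~\ref{groups}.

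\subsection{Surfaces}

\begin{cor}
If $\dim X=2$, there is a constant $c$ such that
\[
\sum_i\dim\H^i(X,M)\le c\cdot\rk M\qquad\text{and}\qquad\dim\H^2(\pi_1(X),M)\le c\cdot\rk M
\]
for all $\ell\neq p$ and all $\F_\ell$-local systems $M$.
\end{cor}

\begin{proof}
Theorem~\ref{main} and Poincar\'e duality \cite{Ber2} give the bound in all degrees other than $2$.

Let $Y\to X$ be a Galois cover, with group $G$, which trivializes $M$. An element $\sigma\neq1$ of $G$ has no fixed point on $Y$. By the Lefschetz formula \cite{Mie}, its trace on $\sum(-1)^i\H^i(Y,\Q_\ell)$ is zero. As in (\ref{pairing}), it follows that
\[
\chi(X,M)=\rk M\cdot\chi(X,\F_\ell).
\]
The integer $\chi(X,\F_\ell)$ is the degree of the top Chern class of the tangent bundle, by the same formula for the identity. It is independent of $\ell$, since this degree is computed in each case as the self-intersection number of the diagonal. This bounds $\H^2(X,M)$. Finally, $\H^2(\pi_1(X),M)$ embeds in $\H^2(X,M)$.
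\end{proof}

The second inequality is the prime-to-$p$ part of Lubotzky's criterion \cite{Lub} for a finitely generated profinite group to be finitely presented.

\end{document}
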